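\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{{\Large\textbf{Sharing the Surplus:\\ A Short Proof of the Screening Effect of Noisy Information}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of the main result of Feng, Wang, Wu, and Zhang (2025): the optimal screening contract pays a flat wage, and noisier internal information raises the quality of the managers who accept it. One identity shows that the flat wage induces truthful reporting. One chain of inequalities shows that no other truthful contract uses the firm's signal, so nothing is left to optimize. With uniformly distributed ability, the identity also gives firm value in closed form. The formula establishes that value is non-monotonic in information quality and corrects one sign in the original statement of that result.
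\end{abstract}

\section{Introduction}

A firm's internal information determines which projects it funds, and therefore which managers find it worthwhile to apply. \citet{FWWZ}, henceforth FWWZ, model this link. A manager knows his own probability of success. The firm promises him a wage for success, observes a noisy private signal, and then invests if doing so is profitable. The main result of FWWZ, their Propositions 1 and 2, identifies the optimal contract and shows that the ability needed to benefit from it rises with the noise in the signal.\footnote{All numbering and comments refer to the arXiv text of FWWZ.}

The original proof starts from a conjectured flat wage. It builds the upper envelope of three rent functions, introduces two cutoffs for the firm and two for the manager, and solves the resulting indifference equations. It then returns to wages that vary with the report and compares the firm's payoffs across such contracts.

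In this paper, we replace that construction with two observations. First, when the manager's share of output equals his share of the investment cost, each party receives a fixed fraction of the surplus. The firm then makes the decision that the manager would make himself, so he has no reason to mislead it. Second, if the firm ever acts on its signal, incentive compatibility alone forces this wage. The incentives of a low type bound the wage from above, the incentives of high types bound it from below, and the bounds coincide. The proof needs neither the rent envelope nor the system of four cutoffs, and it never compares the values of two contracts. It also covers a class of contracts defined by weaker conditions than those of FWWZ.

Next, we turn to firm value. With uniformly distributed ability, the expected surplus is the area of two triangles. The resulting formula shows at once that value is non-monotonic in information quality. It also shows that one clause of FWWZ's Proposition 4 is false: a higher rate of false positives never lowers firm value. We prove the remaining clauses with explicit thresholds.

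\section{Related Literature}

The closest work is FWWZ, which contains the only earlier proof that we know of. The model, the optimal wage, and the screening effect are theirs. We also reuse three of their observations: wages are constant within an investment zone, the entry cutoff is a function of a likelihood ratio, and too low a flat wage invites under-reporting near the upper cutoff. Whatever we need from these observations is proved below. Our contributions are the direct verification through surplus shares, the uniqueness argument that replaces optimization, and the formula for firm value.

The idea that a linear sharing rule makes the parties agree on decisions goes back to \citet{Wilson} and \citet{Ross}. The link between aligned preferences and informative communication is the theme of \citet{CS}. \citet{KM} study transfers that align preferences when the principal cannot commit to her decision, and find that full alignment is feasible but not optimal. Here, as in FWWZ, truthful reporting is required at the outset.

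A further group of studies explains why a principal may prefer less information. \citet{Cremer} and \citet{AGS} treat ignorance as a substitute for commitment under moral hazard. More recently, \citet{SZ} show that a precise test can draw weak agents into costly signaling. Our proofs do not rely on results from any of these papers.

\section{Model}

Section \ref{sub:timing} recalls the environment of FWWZ. Section \ref{sub:objectives} specifies the contracts among which the firm chooses.

\subsection{Timing and Information}\label{sub:timing}

A risk-neutral firm hires a risk-neutral manager for a project with output $\pi\in\{0,1\}$. The manager privately knows his type $\theta=\Pr(\pi=1)\in[0,1]$. Types have distribution $F$, with $F(t)<1$ for $t<1$ so that the conditional expectations below are defined. Investment costs the firm $k>0$ and the manager $c>0$. The total cost is
\[
m\equiv k+c<1 .
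\]

First, the firm posts a contract $w:[0,1]\to[0,\infty)$, which pays $w(r)$ upon success to a manager who reports $r$. The schedule need not be continuous or monotone. One willing candidate is drawn at random and makes a report. Next, the firm privately observes $s\in\{0,1\}$, with error rates
\[
q_1=\Pr(s=0\mid\pi=1),\qquad q_0=\Pr(s=1\mid\pi=0),\qquad \mathbf q=(q_1,q_0)\in(0,1/2]^2 .
\]
Finally, the firm invests or abandons the project. Abandonment gives both parties zero.

For type $\theta$, let $P_s(\theta)>0$ be the probability of signal $s$ and let $p_s(\theta)$ be the posterior probability of success:
\begin{align*}
P_1(\theta)&=\theta(1-q_1)+(1-\theta)q_0, & p_1(\theta)&=\theta(1-q_1)/P_1(\theta),\\
P_0(\theta)&=\theta q_1+(1-\theta)(1-q_0), & p_0(\theta)&=\theta q_1/P_0(\theta).
\end{align*}
Each $p_s$ increases continuously and strictly from $0$ to $1$, and $p_0\le p_1$.

\subsection{Objectives and Equilibrium}\label{sub:objectives}

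The firm believes the report and cannot commit to an investment rule. Its decision $x(s,r)\in\{0,1\}$ therefore satisfies
\begin{equation}\label{eq:x}
x(s,r)=1\iff p_s(r)\,[1-w(r)]>k .
\end{equation}
A report lies in the \emph{conditional zone} if it leads to investment only after $s=1$, and in the \emph{unconditional zone} if it leads to investment after both signals. We call these reports \emph{funded}, and call a type funded if his truthful report is. All other reports lead to no investment.

Type $\theta$ obtains from report $r$ the payoff
\begin{equation}\label{eq:R}
R(\theta,r)=\sum_{s}x(s,r)\,P_s(\theta)\,[\,p_s(\theta)w(r)-c\,],
\end{equation}
which is affine in $\theta$. His rent is $R(\theta)\equiv R(\theta,\theta)$. A contract is \emph{incentive compatible} (IC) if $R(\theta)\ge R(\theta,r)$ for all $\theta$ and $r$. The managerial pool is $\Theta=\{\theta:R(\theta)>0\}$, and the firm maximizes its expected profit conditional on $\theta\in\Theta$.

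FWWZ state their result for IC contracts that satisfy two \emph{boundary conditions}: both parties are indifferent at the cutoff where investment begins after a good signal, and at the cutoff where it begins after a bad signal. If $t$ is the infimum of the funded reports and $\underline w$ is the wage just above it, the first condition reads
\begin{equation}\label{eq:entry}
p_1(t)(1-\underline w)=k,\qquad p_1(t)\,\underline w=c .
\end{equation}
We ask for less. An IC contract is \emph{admissible} if its conditional zone is nonempty \emph{or} it satisfies (\ref{eq:entry}). In particular, every contract in the class of FWWZ is admissible.

\section{Model Solution}

Sections \ref{sub:rent} and \ref{sub:screening} state the main result. Section \ref{sub:commitment} shows why some restriction on contracts is needed. Proofs are in the Appendix.

\subsection{Surplus Shares and Managerial Rent}\label{sub:rent}

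Investing at posterior $p$ creates surplus $p-m$. At the wage $w^*\equiv c/m$, the payoffs of the manager and the firm are
\begin{equation}\label{eq:share}
pw^*-c=w^*(p-m),\qquad p(1-w^*)-k=(1-w^*)(p-m).
\end{equation}
Both parties thus want to invest exactly when $p>m$. Let $\theta_s$ be the type with $p_s(\theta_s)=m$, that is,
\begin{equation}\label{eq:cutoffs}
\theta_1=\frac{q_0m}{(1-q_1)(1-m)+q_0m},\qquad
\theta_0=\frac{(1-q_0)m}{q_1(1-m)+(1-q_0)m}.
\end{equation}
Efficient investment with type $\theta$ yields the expected surplus
\begin{equation}\label{eq:S}
S(\theta)\equiv\sum_s P_s(\theta)\max\{p_s(\theta)-m,\,0\}.
\end{equation}

\begin{proposition}\label{prop:contract}
For every $\mathbf q$, the following statements hold.
\begin{itemize}
\item[i)] The flat contract $w\equiv w^*=c/(k+c)$ is IC and satisfies both boundary conditions. Its conditional zone is $(\theta_1,\theta_0]$ and its unconditional zone is $(\theta_0,1]$. The firm earns $(1-w^*)S(\theta)$ from type $\theta$, whose rent is
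\[
R(\theta)=w^*S(\theta)=
\begin{cases}
0,&\theta\le\theta_1,\\
\theta(1-q_1)(w^*-c)-(1-\theta)q_0c,&\theta_1<\theta\le\theta_0,\\
\theta w^*-c,&\theta>\theta_0.
\end{cases}
\]
\item[ii)] Every admissible contract offers $w^*$ to all funded reports and induces the same investment decisions as the flat contract. Hence the flat contract is the optimal admissible contract, uniquely so up to wages that are never paid.\footnote{The wage attached to an unfunded report can be raised without affecting any payoff. FWWZ set it equal to the wage of the conditional zone.}
\end{itemize}
\end{proposition}

The intuition for part ii) is as follows. A conditional wage above $w^*$ would attract type $\theta_1$, who has no surplus to offer. A conditional wage below $w^*$ would make the firm so eager that it invests after a bad signal with some managers who lose from that investment. They would under-report unless compensated by a higher wage, but at a higher wage the firm would not make that investment with the weakest of them.

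\subsection{The Screening Effect}\label{sub:screening}

A manager joins the pool exactly when a good signal lifts his posterior above $m$. In terms of odds, the cutoff in (\ref{eq:cutoffs}) is
\begin{equation}\label{eq:odds}
\frac{\theta_1}{1-\theta_1}=\frac{m}{1-m}\cdot\frac{q_0}{1-q_1}.
\end{equation}

\begin{proposition}\label{prop:screening}
Under the optimal admissible contract, the managerial pool is $\Theta=(\theta_1,1]$. Moreover, $\partial\theta_1/\partial q_1>0$ and $\partial\theta_1/\partial q_0>0$ for every $\mathbf q$.
\end{proposition}

Either kind of noise makes a good signal weaker evidence of success. The manager's own ability must then make up the difference.

\subsection{Wages as a Commitment Device}\label{sub:commitment}

Proposition \ref{prop:contract} covers every IC contract under which the signal affects some decision. The firm can also ignore the signal altogether, by quoting low reports a wage so high that it will never invest with them.

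\begin{proposition}\label{prop:commitment}
Let $w(r)=1$ for $r\le t$ and $w(r)=c/t$ for $r>t$. For all $t<1$ sufficiently close to $1$, this contract is IC and gives the firm a strictly higher value than the flat contract.
\end{proposition}

This contract violates (\ref{eq:entry}), so it does not contradict FWWZ's Proposition 1 as worded. It does show that the boundary conditions in that proposition are a real restriction. The flat wage is not optimal among all IC contracts, which is the wider class described in their Section 3.3.

\section{Information Quality and Firm Value}

Let $V(\mathbf q)=(1-w^*)\,\mathrm E[S(\theta)\mid\theta>\theta_1]$ be the firm's value under the optimal admissible contract. Each term of $S$ is zero up to its cutoff and affine afterwards, so for uniform types it contributes the area of a triangle. Write $\gamma=(1-m)/m$ and $\bar V=k\gamma/2$.

\begin{proposition}\label{prop:value}
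If $\theta$ is uniform on $[0,1]$, then
\begin{equation}\label{eq:V}
V(\mathbf q)=\bar V\left[1-\frac{q_1\,(1-q_1-q_0)}{(1-q_1)(1-q_0+\gamma q_1)}\right].
\end{equation}
Consequently:
\begin{itemize}
\item[i)] $V\to\bar V$ as the signal becomes perfect, $V=\bar V$ at $q_1=q_0=1/2$, and $V<\bar V$ at every other $\mathbf q$. Thus firm value is non-monotonic in information quality.
\item[ii)] $\partial V/\partial q_1<0$ if $\min\{q_1,q_0\}<m/5$, and $\partial V/\partial q_1>0$ if $\min\{q_1,q_0\}>2/5$.
\item[iii)] $\partial V/\partial q_0>0$ for every $\mathbf q$.
\item[iv)] $V(q,q)$ decreases strictly up to $q=\sqrt m/(1+2\sqrt m)$ and increases strictly thereafter.
\end{itemize}
\end{proposition}

FWWZ's Proposition 4 asserts that both partial derivatives are positive when both error rates are large, and that both are negative when either rate is small. Parts ii) and iii) confirm three of these four signs and refute the fourth. The original proof claims that $\partial V/\partial q_0<0$ in the limit $q_1\to0$. In that limit, however, profit rises linearly across the pool from $0$ to $k\gamma$, so its mean is $\bar V$ whatever the value of $q_0$. Parts i) and iv) show that the non-monotonicity emphasized by FWWZ survives the correction.

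\section{Conclusion}

The screening effect of noisy information rests on proportional sharing. A firm that requires truthful reports and acts on its private signal must give the manager the same share of output that he bears of cost. The manager then applies exactly when he can create surplus, and the ability this requires rises as good news becomes less convincing. Equilibria in which several funded types send the same report lie outside our analysis, and it would be useful to know how much of the argument extends to them.

\appendix
\bigskip
\begin{center}{\LARGE\textbf{Appendix}}\end{center}

\section{Proofs}

\subsection{Proof of Propositions \ref{prop:contract} and \ref{prop:screening}}

\noindent\textbf{Part I: The flat contract.} By (\ref{eq:x}) and (\ref{eq:share}), the firm invests if and only if $p_s(r)>m$, that is, $r>\theta_s$. Hence
\[
R(\theta,r)=w^*\sum_s x(s,r)\,P_s(\theta)\,[\,p_s(\theta)-m\,]\le w^*S(\theta),
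\]
with equality at $r=\theta$, which selects exactly the positive terms. The contract is therefore IC, with the stated zones and rent. By (\ref{eq:share}), the firm earns $(1-w^*)S(\theta)$, and both parties are indifferent at $\theta_s$ after signal $s$. Since $p_0\le p_1$, the rent is positive if and only if $\theta>\theta_1$. The right side of (\ref{eq:odds}) has positive derivatives in $q_1$ and $q_0$, and so does $\theta_1$.

\bigskip
\noindent\textbf{Part II: Uniqueness.} Any IC contract has two properties.
\begin{itemize}
\item[(A)] \emph{Reports in the same funded zone carry the same wage.} Otherwise the type with the lower wage would imitate the other.
\item[(B)] \emph{Every type above a funded type $r$ is funded.} The affine function $R(\cdot,r)$ is negative at $0$. It is nonnegative at $r$, because the unfunded report $0$ is available. It is thus positive above $r$, so all higher types have positive rent.
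\end{itemize}

Suppose the conditional zone is nonempty, and let $a$ be its wage. If the firm invests at a posterior $p\le m$ and wage $w$, then (\ref{eq:x}) gives $pw-c<p-m\le0$. Both posteriors of type $\theta_1$ are at most $m$, so $R(\theta_1)\le0$. A conditional report would give him $P_1(\theta_1)(ma-c)$. Therefore
\[
ma\le c .
\]

It follows that $\bar p\equiv k/(1-a)$ lies in $(0,m]$. Let $\tau\in(0,1)$ solve $p_0(\tau)=\bar p$. At wage $a$, any report above $\tau$ would be funded after a bad signal, so the conditional zone lies in $[0,\tau]$. By (B), every $\theta>\tau$ is then in the unconditional zone. Let $b$ be the wage there. The firm invests with such a type after a bad signal, and he does not prefer a conditional report:
\[
p_0(\theta)(1-b)>k,\qquad
P_0(\theta)\,[\,p_0(\theta)b-c\,]\ge P_1(\theta)\,p_1(\theta)\,(a-b).
\]
Let $\theta\downarrow\tau$. The first inequality gives $\bar p(1-b)\ge k=\bar p(1-a)$, so $b\le a$. The second then gives $\bar p\,b\ge c$. Altogether,
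\begin{equation}\label{eq:chain}
c\;\le\;\bar p\,b\;\le\;mb\;\le\;ma\;\le\;c .
\end{equation}
Hence $a=b=w^*$. Every type above $\theta_1$ obtains a positive payoff from a conditional report, and so is funded.

If the conditional zone is empty, admissibility means that (\ref{eq:entry}) holds. Adding its two equations gives $p_1(t)=m$, so $t=\theta_1$ and $\underline w=w^*$. By (A) and (B), all funded reports again carry $w^*$ and every type above $\theta_1$ is funded.

In both cases, funded reports receive the same wage, and hence the same decisions, as under the flat contract. Unfunded reports lie in $[0,\theta_1]$, where the flat contract does not invest either. All admissible contracts thus have the same pool and payoffs, and Part I applies to each of them. $\square$

\subsection{Proof of Proposition \ref{prop:commitment}}

Choose $t<1$ so close to $1$ that
\[
p_0(t)(1-c/t)>k\qquad\text{and}\qquad t-m>(1-w^*)(1-m).
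\]
This is possible because both inequalities hold at $t=1$. Reports up to $t$ are unfunded, and reports above $t$ are funded unconditionally. The latter give type $\theta$ the payoff $c(\theta/t-1)$, so the contract is IC with pool $(t,1]$. The firm earns $\theta(1-c/t)-k>t-m$ from every type in this pool. Under the flat contract it earns $(1-w^*)S(\theta)\le(1-w^*)(1-m)$ from every type. $\square$

\subsection{Proof of Proposition \ref{prop:value}}

\noindent\textbf{Part I: The formula.} The term $s=1$ of (\ref{eq:S}) bounds a triangle with base $1-\theta_1$ and height $(1-q_1)(1-m)$. The term $s=0$ bounds one with base $1-\theta_0$ and height $q_1(1-m)$. Multiplying their total area by $(1-w^*)/(1-\theta_1)$ gives
\[
V=\bar V\left[1-q_1+q_1\,\frac{1-\theta_0}{1-\theta_1}\right].
\]
Put $D=1-q_0+\gamma q_1$. By (\ref{eq:cutoffs}),
\[
\frac{1-\theta_0}{1-\theta_1}=\frac{q_1\,[\,q_0+\gamma(1-q_1)\,]}{(1-q_1)D}=1-\frac{1-q_1-q_0}{(1-q_1)D}.
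\]
This proves (\ref{eq:V}), and statement i) can be read from it.

\bigskip
\noindent\textbf{Part II: The signs.} Differentiating (\ref{eq:V}),
\[
\frac{\partial V}{\partial q_0}=\bar V\,\frac{(1+\gamma)q_1^2}{(1-q_1)D^2},\qquad
\frac{\partial V}{\partial q_1}=\bar V\,\frac{G-H}{(1-q_1)^2D^2},
\]
where $G=q_0q_1D$ and $H=(1-q_0)(1-q_1)(1-q_1-q_0)$. The first expression proves iii).

For ii), note that $1/2\le D\le1+\gamma=1/m$. If $\min\{q_1,q_0\}<m/5$, then $G<\frac1{10}$ and $H>\frac12\cdot\frac45\cdot\frac3{10}=\frac{3}{25}$, so $G<H$. If $\min\{q_1,q_0\}>2/5$, then $G>\frac{10}{125}$ and $H<\frac9{125}$, so $G>H$.

For iv), set $z=q/(1-q)$, which increases with $q$. Then
\[
V(q,q)=\bar V\left[1-\frac{z(1-z)}{1+\gamma z}\right],\qquad
\frac{dV}{dz}=\bar V\,\frac{z^2/m-(1-z)^2}{(1+\gamma z)^2}.
\]
On $(0,1]$ the derivative changes sign once, from negative to positive. This happens where $z=\sqrt m\,(1-z)$, that is, at $q=\sqrt m/(1+2\sqrt m)$. $\square$

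\end{document}
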